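# Knotted Saddle Tori in the 3-Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed embedded surface in $\mathbb S^3$ whose principal curvatures have opposite signs everywhere is a torus. Arnold conjectured that such a surface in $\mathbb{RP}^3$ separates two lines. We show that the spherical form of the conjecture is false, and that these tori can be knotted. For every $k\ge1$ we give an explicit real-analytic example bounding a tube around the torus knot $T(k,k+1)$, and this tube contains no great circle.

Conversely, up to mirror image, no other knot occurs in either of two classes. The first consists of the saddle tori with a circle of symmetries. The second consists of those missing a great circle whose sections, by the hemispheres it bounds, have components with disjoint convex hulls.

## 1. Introduction

Call a smooth, closed, connected, embedded surface $\Sigma\subset\mathbb S^3$ *saddle* if its second fundamental form has signature $(1,1)$ at every point. Such a surface is a torus. The condition is projectively invariant, so it also makes sense in $\mathbb{RP}^3$. This paper concerns the ways in which a saddle torus can sit in $\mathbb S^3$.

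The motivation comes from convexity. A closed hypersurface of projective space with definite second fundamental form is convex, so it separates a point from a hyperplane. Arnold [Arn88] conjectured an analogue for indefinite signature. In dimension three it says that a saddle surface in $\mathbb{RP}^3$ has a line on each side, as a one-sheeted hyperboloid does. Closed hypersurfaces of constant signature in spheres are discussed by Gromov [Gro91].

The familiar saddle tori in $\mathbb S^3$ behave like the hyperboloid. The preimage of a simple closed curve under the Hopf map is saddle and has Hopf fibers on both sides. Minimal tori have no umbilics [Law70a], so they are saddle, and embedded ones are unknotted by Lawson's theorem [Law70b]. This leads to the following question.

**Question 1.1.** Let $\Sigma\subset\mathbb S^3$ be a saddle torus.

(a) Does each side of $\Sigma$ contain a great circle?

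(b) Is $\Sigma$ unknotted?

Part (a) is Arnold's conjecture with $\mathbb{RP}^3$ replaced by its double cover. A torus satisfying (a) also satisfies (b), by Proposition 2.2. We have not found the spherical question printed in exactly this form.

The closest earlier results are due to Khovanskii and Novikov. They proved that an *$L$-convex-concave* body in $\mathbb{RP}^3$ contains a line [KN03]. Such a body misses a line $L$, and its sections by planes through $L$ are convex sets depending concavely on the plane. They also constructed a noncompact saddle surface in $\mathbb R^3$ bounding a domain that contains no line [KN06]. Neither result decides Question 1.1.

We answer both parts in the negative.

### 1.1 Main results

We regard $\mathbb S^3$ as the space of rays $[z_1,z_2]$ in $\mathbb C^2$. The torus knot $T(m,k)$ is the curve $t\mapsto[e^{imt},e^{ikt}]$.

**Theorem 1.2 (Knotted saddle tori).** *For every integer $k\ge1$, the set*
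$$
\Sigma_k=\Big\{\,[\,e^{i(k+1)t},\,e^{w+ikt}\,]\ :\ t\in\mathbb R,\ w\in\mathbb C,\ |w|=\tfrac{3}{k+2}\,\Big\}
$$
*is a real-analytic saddle torus. It bounds a closed solid torus with core $T(k+1,k)$, and this solid torus contains no great circle.*

Thus $\Sigma_2$ bounds a tube around a trefoil. The torus $\Sigma_1$ shows that (a) fails even for unknotted tori.

**Corollary 1.3.** *The space of saddle tori in $\mathbb S^3$ has infinitely many path components.*

Next we ask which knots can occur. Say that $\Sigma$ is *separated* if there is a great circle $C$ disjoint from $\Sigma$ such that, in each open hemisphere bounded by $C$, the components of the section of $\Sigma$ have pairwise disjoint convex hulls. This is a many-sheeted version of the setting of [KN03], and it involves no symmetry.

**Theorem 1.4 (Classification of knot types).** *For a knot $\mathcal K\subset\mathbb S^3$, the following are equivalent.*

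*(a) $\mathcal K$ is isotopic to $T(k+1,k)$ or its mirror image, for some $k\ge1$.*

*(b) $\mathcal K$ is isotopic to the core of a solid torus bounded by a saddle torus that is invariant under a circle subgroup of $\mathrm{GL}(4,\mathbb R)$.*

*(c) $\mathcal K$ is isotopic to the core of a solid torus bounded by a separated saddle torus.*

We do not classify the knot types of all saddle tori; see Section 5.

### 1.2 Circle orbits and antipodal polygons

The examples are unions of circle orbits. In logarithmic coordinates the orbit space is a flat cylinder, and the saddle condition becomes a differential inequality with constant coefficients for a curve in that cylinder. The inequality forces a closed contractible curve to be wide. For the action with weights $(m,k)$, the curve fits in the cylinder only when $m-k=1$.

Without symmetry, we use the antipodal map. The hull of each strand of a separated saddle torus must overlap the antipodal image of the hull half a turn later. These overlaps assemble into a moving plane polygon. Its crossing pattern cannot change, and this forces the polygon to be simple. The knot therefore lies on an unknotted torus, and a Sturm-type estimate determines its slope.

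### 1.3 Connection with the projective conjecture

Our examples do not descend to embedded surfaces in $\mathbb{RP}^3$, and we do not settle Arnold's original conjecture. The following result explains why the mechanism is confined to the sphere.

**Proposition 1.5.** *Let $S\subset\mathbb{RP}^3$ be a saddle surface disjoint from a line $L$. Suppose that for every plane $\Pi\supset L$, the components of $S\cap\Pi$ have pairwise disjoint convex hulls in $\Pi\setminus L$. Then every section $S\cap\Pi$ is connected.*

### 1.4 Structure of the paper

Section 2 collects basic facts on saddle surfaces. In Section 3 we prove Theorem 1.2. In Section 4 we prove Theorem 1.4 and Proposition 1.5. Section 5 lists some remaining questions.

## 2. Preliminaries

### 2.1 Saddle surfaces

We use the following standard way of computing the second fundamental form.

**Lemma 2.1.** *Let $\Phi(s,t)$ be a smooth map to $\mathbb R^4$ with $\Phi,\Phi_s,\Phi_t$ linearly independent. At a given point, let $\nu\neq0$ be a linear form vanishing on these three vectors. Then $[\Phi]$ is an immersion into $\mathbb S^3$, and its second fundamental form at that point is a nonzero multiple of*
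$$
\begin{pmatrix}\nu(\Phi_{ss})&\nu(\Phi_{st})\\ \nu(\Phi_{st})&\nu(\Phi_{tt})\end{pmatrix}.
$$

*Proof.* Write $\Phi=f\Psi$ with $f>0$ and $|\Psi|=1$. The vectors $\Psi,\Psi_s,\Psi_t$ have the same span as $\Phi,\Phi_s,\Phi_t$. Hence $\nu$ is a multiple of the inner product with the unit normal, and $\nu(\Phi_{ab})=f\,\nu(\Psi_{ab})$ for $a,b\in\{s,t\}$. ∎

In particular, $\mathrm{GL}(4,\mathbb R)$ preserves the class of saddle surfaces. Also, a saddle surface never lies locally on one side of a great sphere through one of its points.

A closed surface in $\mathbb S^3$ is two-sided and orientable. If it is saddle, the direction of positive principal curvature is a line field, so the surface is a torus. A torus is *unknotted* if both of its sides are solid tori. Otherwise exactly one side is a solid torus, and its core is a nontrivial knot.

### 2.2 Braided position

Let $C=\{z_1=0\}$. We identify $\mathbb S^3\setminus C$ with $(\mathbb R/2\pi\mathbb Z)\times\mathbb C$ by
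$$
(t,y)\longmapsto[e^{it},y].
$$
The sets $\{t\}\times\mathbb C$ are the open hemispheres bounded by $C$, and $y$ is an affine coordinate on each. The antipodal map is $(t,y)\mapsto(t+\pi,-y)$.

The count of critical points in the next proof is a special case of an Euler characteristic formula of Arnold; see [KN06].

**Proposition 2.2.** *Let $\Sigma$ be a saddle torus disjoint from $C$. There are an integer $m\ge1$ and a smooth family of closed topological discs $K(t)\subset\mathbb C$, $t\in\mathbb R/2\pi m\mathbb Z$, with the following properties.*

*(a) For each $t$, the discs $K(t+2\pi j)$, $0\le j<m$, are pairwise disjoint.*

*(b) $\Sigma$ bounds the solid torus $D=\bigcup_t\{t\}\times K(t)$.*

*(c) If $D$ contains a great circle, then $m=1$ and $\Sigma$ is unknotted.*

*Proof.* Suppose the function $t|_\Sigma$ has a critical point with value $t_0$. The linear form $\operatorname{Im}(e^{-it_0}z_1)$ equals $\sin(t-t_0)$ on the lift $(e^{it},y)$. By Lemma 2.1, the critical point is a nondegenerate saddle. Since $\chi(\Sigma)=0$, the Poincaré–Hopf theorem shows that there are no critical points.

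Thus $\Sigma$ fibers over the circle, and each fiber consists of $m$ disjoint Jordan curves in $\mathbb C$. As $\Sigma$ is connected, the monodromy permutes these curves cyclically. The number of curves surrounding a given one is preserved by the monodromy, and it is zero for an outermost curve. So the curves bound disjoint discs, which proves (a) and (b).

Every loop in $D$ has degree divisible by $m$ under $t$. A great circle disjoint from $C$ spans a plane on which $z_1$ is a linear isomorphism, so it has degree $\pm1$. This forces $m=1$, and the closure of a one-strand braid is the unknot. ∎

We call $m$ the number of *strands*. Any great circle can be moved to $C$ by a rotation. So a saddle torus with a great circle on each side is unknotted.

## 3. Saddle Tori via Circle Actions

Reduction to the orbit space of a circle action is classical in the study of minimal surfaces [HL71]. Because the saddle condition is projective, it takes a particularly simple form there.

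### 3.1 Reduction to a cylinder

Fix coprime integers $m>k\ge1$, and let the circle act by
$$
[z_1,z_2]\longmapsto[e^{imt}z_1,\,e^{ikt}z_2].
$$
Every orbit outside the two axes $\{z_1=0\}$ and $\{z_2=0\}$ is free and passes through a point $[1,e^w]$. Two values of $w$ give the same orbit exactly when they differ by a multiple of $2\pi i/m$. These orbits therefore form the cylinder
$$
\mathcal Z=\mathbb C\Big/\tfrac{2\pi i}{m}\mathbb Z .
$$

**Lemma 3.1.** *Let $w(s)=u(s)+iv(s)$ be a curve in $\mathbb C$ parametrized by Euclidean arclength. The immersed surface given by $\Phi(s,t)=(e^{imt},e^{w(s)+ikt})$ has second fundamental form of signature $(1,1)$ exactly where*
$$
(m^2-k^2)\,(\ddot u+\dot u^2)<m^2. \tag{3.1}
$$

*Proof.* Write $\dot w=e^{i\theta}$. At a given point, apply the real linear automorphism of $\mathbb C^2$ that divides each coordinate by the corresponding coordinate of $\Phi$. The derivatives become
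$$
\Phi=(1,1),\qquad \Phi_t=(im,ik),\qquad \Phi_s=(0,e^{i\theta}),
$$
$$
\Phi_{tt}=(-m^2,-k^2),\qquad \Phi_{st}=(0,ike^{i\theta}),\qquad \Phi_{ss}=(0,\,e^{2i\theta}+i\dot\theta e^{i\theta}).
$$
The first three vectors are independent. They are annihilated by
$$
\nu(\zeta_1,\zeta_2)=\operatorname{Im}(e^{-i\theta}\zeta_2)+\sin\theta\,\operatorname{Re}\zeta_1-\tfrac km\cos\theta\,\operatorname{Im}\zeta_1 .
$$
We compute
$$
\nu(\Phi_{tt})=-(m^2-k^2)\sin\theta,\qquad \nu(\Phi_{st})=k,\qquad \nu(\Phi_{ss})=\sin\theta+\dot\theta .
$$
Since $\dot u=\cos\theta$ and $\ddot u=-\dot\theta\sin\theta$, the determinant of the matrix in Lemma 2.1 is
$$
-(m^2-k^2)(1-\dot u^2-\ddot u)-k^2=(m^2-k^2)(\ddot u+\dot u^2)-m^2. \qquad ∎
$$

### 3.2 Constructing the tori

*Proof of Theorem 1.2.* Put $m=k+1$ and $R=3/(m+1)$. Since $R<\pi/m$, the disc $B=\{|w|\le R\}$ embeds in $\mathcal Z$. Its preimage $D$ is a solid torus bounded by the real-analytic torus $\Sigma_k$. The core of $D$ is the orbit over $w=0$, which is $T(m,k)$.

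We verify (3.1) on $\partial B$. Here $u=R\cos(s/R)$. Writing $c=\cos(s/R)$, we have
$$
\ddot u+\dot u^2=1-c^2-\frac cR,\qquad m^2-k^2=2m-1 .
$$
If $2\le m\le4$, we use the bound $1-c^2-c/R\le1+\frac1{4R^2}$. The left side of (3.1) is then at most
$$
\tfrac{15}4<4,\qquad \tfrac{65}9<9,\qquad \tfrac{427}{36}<16
$$
for $m=2,3,4$ respectively.

If $m\ge5$, then $R\le\frac12$, and the maximum over $c\in[-1,1]$ occurs at $c=-1$. The left side of (3.1) is then at most
$$
\tfrac13(2m-1)(m+1)=m^2-\tfrac13(m^2-m+1)<m^2 .
$$
So $\Sigma_k$ is saddle.

Finally, $D$ misses $C$. In the notation of Proposition 2.2 it has $m\ge2$ strands, with
$$
K(t)=e^{ikt/m}\exp(B). \tag{3.2}
$$
By Proposition 2.2(c), it contains no great circle. ∎

The knots $T(k+1,k)$ have genus $k(k-1)/2$, so they are pairwise distinct. Corollary 1.3 follows.

**Remark 3.2.** The set $\exp(B)$ lies in the sector $\{y\neq0:|\arg y|\le R\}$, which is convex because $R<\pi/2$. Since $R<\pi/m$, the rotations of this sector by multiples of $2\pi/m$ are disjoint. By (3.2), the torus $\Sigma_k$ is separated. Applying $z_2\mapsto\bar z_2$ gives the mirror images. Thus (a) implies both (b) and (c) in Theorem 1.4.

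## 4. Obstructing Knot Types

We now prove the two converse implications. The unknot is $T(2,1)$, so it is included in Theorem 1.4(a).

### 4.1 Tori with a circle of symmetries

**Lemma 4.1.** *Let $m>k\ge1$. Suppose that a smooth closed curve $w=u+iv$ in $\mathbb C$ satisfies (3.1) and projects injectively to $\mathcal Z$. Then $m-k=1$.*

*Proof.* Put $\lambda^2=m^2/(m^2-k^2)$, so that (3.1) reads $\ddot u+\dot u^2<\lambda^2$. After translating the curve and the parameter, we may assume $u(0)=\min u=0$.

Let $F=e^{2u}(\lambda^2-\dot u^2)$. Its derivative
$$
\dot F=2\dot u\,e^{2u}\,(\lambda^2-\dot u^2-\ddot u)
$$
has the sign of $\dot u$. At a zero of $\dot u$ we have $F\ge\lambda^2$. Compare a point where $\dot u>0$ with the preceding zero of $\dot u$, and a point where $\dot u<0$ with the next one. This gives $F>\lambda^2$ wherever $\dot u\neq0$. Equivalently,
$$
|\dot u|<P(u):=\lambda\sqrt{1-e^{-2u}}\qquad\text{wherever }\dot u\ne0. \tag{4.1}
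$$

The function $P$ is increasing and equals $1$ at $u_*=\log(m/k)$. By (4.1), $|\dot u|<1$ and hence $\dot v\neq0$ wherever $u\le u_*$. A closed curve has a point with $\dot v=0$, so $u$ exceeds $u_*$ somewhere.

Consider the maximal arc through $s=0$ on which $u<u_*$. It is a graph $u=g(v)$ over an interval of some length $W$. We have $g<u_*$ inside this interval and $g=u_*$ at both ends. Where $u>0$ on this arc, (4.1) gives
$$
|\dot v|>|\dot u|\,\frac{\sqrt{1-P(u)^2}}{P(u)} .
$$
On each side of $s=0$, the function $u$ rises from $0$ to $u_*$. Using $du=P\,dP/(\lambda^2-P^2)$, we obtain
$$
W>2\int_0^1\frac{\sqrt{1-P^2}}{\lambda^2-P^2}\,dP=\pi\Big(1-\sqrt{1-\lambda^{-2}}\Big)=\frac{\pi(m-k)}m .
$$

Suppose $m-k\ge2$. Then $W>\tau:=2\pi/m$. The function $g(v+\tau)-g(v)$ is negative at the left end of its domain and positive at the right end, so it has a zero. Two points of the curve then differ by $i\tau$, contradicting injectivity. ∎

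*Proof that (b) implies (a) in Theorem 1.4.* After a linear change of coordinates, the circle acts with coprime weights $m\ge k\ge0$.

We first check that every orbit in $\Sigma$ is free. The circle preserves each side of $\Sigma$, so the stabilizer of a point of $\Sigma$ fixes the unit normal there. At a point of a nonfree orbit of positive dimension, the stabilizer rotates the normal plane of the orbit nontrivially, which is impossible. At a fixed point, the circle would rotate the tangent plane of $\Sigma$ and preserve its second fundamental form. This is impossible in signature $(1,1)$.

Hence $\Sigma$ is the preimage of a simple closed curve $\gamma$ of free orbits.

If $k=0$, the orbit space is a disc whose interior consists of free orbits. If $k=1$, it is a sphere with at most one nonfree orbit. In both cases $\gamma$ bounds a disc of free orbits. These orbits are unknots, so $\Sigma$ is unknotted.

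If $k\ge2$, then $m>k$ and $\gamma$ lies in $\mathcal Z$. If $\gamma$ is essential in $\mathcal Z$, each side of $\Sigma$ is a solid torus around one axis, and $\Sigma$ is again unknotted. Otherwise $\gamma$ lifts to a closed curve in $\mathbb C$, and $\Sigma$ bounds a tube around $T(m,k)$. Lemmas 3.1 and 4.1 give $m=k+1$. ∎

### 4.2 Concavity of sections

Let $\Sigma$, $m$ and $K(t)$ be as in Proposition 2.2. For a unit vector $n\in\mathbb C$, let
$$
h_n(t)=\max_{y\in K(t)}\langle n,y\rangle .
$$
The following lemma expresses the concavity condition of [KN03] in terms of support functions.

**Lemma 4.2.** *Let $g$ be a finite nonempty sum of functions of the form $t\mapsto h_n(t+c)$, where $n$ and $c$ may vary from term to term.*

*(a) For every $a\in\mathbb R$, the function $G(x)=\sqrt{1+x^2}\,g(a+\arctan x)$ is strictly convex on $\mathbb R$.*

*(b) We have $g(t)+g(t+\pi)>0$ for all $t$.*

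*(c) If $g(t_1)<0$, $g(t_2)<0$ and $0<t_2-t_1\le\pi$, then $g<0$ on $[t_1,t_2]$.*

*Proof.* For (a), it suffices to treat $g=h_n$. Consider the affine chart in which $z_1=(1+ix)e^{ia}$. There $z_2=\sqrt{1+x^2}\,y$, so $G(x)$ is the maximum of $\langle n,z_2\rangle$ over the section of one strand at height $x$.

If $G$ is not strictly convex, there is an affine function $\ell$ such that $G-\ell$ has a local maximum equal to $0$. At a point of $\Sigma$ realizing this maximum, $\Sigma$ lies locally on one side of the plane $\langle n,z_2\rangle=\ell(x)$. This contradicts the saddle condition.

The asymptotic slopes of $G$ at $-\infty$ and $+\infty$ are $-g(a-\frac\pi2)$ and $g(a+\frac\pi2)$. Strict convexity makes the first smaller than the second, which proves (b).

In (c), part (b) excludes $t_2-t_1=\pi$. The claim then follows from (a) with $a=(t_1+t_2)/2$. ∎

Write $\widehat K(t)$ for the convex hull of $K(t)$. By Lemma 4.2(b), the convex body $\widehat K(t)+\widehat K(t+\pi)$ has positive support function, so it contains $0$ in its interior. Therefore
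$$
\operatorname{int}\widehat K(t)\ \cap\ \operatorname{int}\big(-\widehat K(t+\pi)\big)\neq\emptyset\qquad\text{for all }t. \tag{4.2}
$$

*Proof of Proposition 1.5.* Take $L$ to be the image of $C$, and let $\Sigma$ be a component of the preimage of $S$ in $\mathbb S^3$. The curves $\partial K(t)$ and $-\partial K(t+\pi)$ are components of the same section of $S$. By (4.2) their hulls meet, so the curves coincide. Hence $K(t+\pi)=-K(t)$ for all $t$. It follows that $m=1$ and $\Sigma=-\Sigma$, so each section of $S$ is a single curve. ∎

### 4.3 The antipodal polygon

For the rest of this section, assume that $\Sigma$ is separated with respect to $C$. If $m=1$, then $\Sigma$ is unknotted, so we assume $m\ge2$.

The sets in (4.2) are convex and open. Using a partition of unity, choose a smooth function $p$ of period $2\pi m$ with
$$
p(t)\in\widehat K(t)\cap\big(-\widehat K(t+\pi)\big).
$$
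The hulls $\widehat K(t+2\pi j)$, $0\le j<m$, are disjoint. Linear interpolation inside them shows that the closed braid $t\mapsto(t,p(t))$ is isotopic to the core of $D$.

For $j\in\mathbb Z/2m\mathbb Z$, define
$$
K_j(t)=(-1)^j\widehat K(t+j\pi),\qquad p_j(t)=(-1)^jp(t+j\pi),\qquad E_j(t)=[\,p_{j-1}(t),p_j(t)\,].
$$
Then $p_j\in K_j\cap K_{j+1}$, so the segment $E_j$ lies in $K_j$. These segments form a closed polygon $\mathcal P(t)$ with two properties:

- **(P1)** Distinct edges whose indices have the same parity are disjoint.
- **(P2)** $p_j(t+\pi)=-p_{j+1}(t)$.

**Lemma 4.3.** *The polygon $\mathcal P(t)$ is simple for every $t$.*

*Proof.* **Step 1: the crossing pattern is constant.** The vertex $p_j$ lies on $E_j$ and $E_{j+1}$, which have opposite parity. By (P1), it lies on no other edge. It follows that edges have positive length, and adjacent edges meet only at their common vertex. Two nonadjacent edges are either disjoint or cross transversally at one interior point. By (P1) again, no three edges share a point.

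Being disjoint and crossing transversally are both open conditions in $t$. So the set of crossing pairs is independent of $t$, and so is the order of the crossings along each edge. If we add the crossings as vertices, $\mathcal P(t)$ is an isotopy of embeddings of one finite graph in the plane.

**Step 2: all the $p_j$ lie on the outer face.** Let $J$ be the set of indices $j$ for which $p_j(t)$ lies on the boundary of the unbounded face. By Step 1, $J$ does not depend on $t$. It is nonempty, because some $p_j$ is an extreme point of the convex hull of $\mathcal P(t)$. By (P2), it is invariant under $j\mapsto j+1$. Thus $J=\mathbb Z/2m\mathbb Z$.

The two sides of the polygon near $p_j$ belong to different faces, since their winding numbers differ. So the boundary walk of the unbounded face visits each $p_j$ exactly once. Pushing this walk outward except at the $p_j$ gives a closed topological disc that contains $\mathcal P(t)$, and whose boundary meets $\mathcal P(t)$ exactly in the points $p_j$.

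**Step 3: the cyclic order.** The counterclockwise order of the $p_j$ on the boundary of this disc is independent of $t$. The map $y\mapsto-y$ preserves orientation, so (P2) shows that this order is invariant under $j\mapsto j+1$. We can therefore number the positions so that $p_j$ is in position $\ell j \bmod 2m$, for some $1\le\ell\le2m-1$ coprime to $2m$. In particular, $\ell$ is odd.

The edge $E_1$ joins positions $0$ and $\ell$. Choose $j$ with $\ell(j-1)\equiv2\pmod{2m}$. Then $j$ is odd, $j\not\equiv1 \pmod{2m}$, and $E_j$ joins positions $2$ and $\ell+2$. If $3\le\ell\le2m-3$, the endpoints of $E_1$ and $E_j$ interlace on the boundary of the disc. These edges must then meet, contrary to (P1).

Hence $\ell\equiv\pm1\pmod{2m}$. No two nonadjacent edges now have interlaced endpoints, so any two of them cross an even number of times. Being straight segments, they do not cross at all. ∎

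### 4.4 Determining the slope

Parametrize $\mathcal P(t)$ piecewise linearly by $\gamma_t:\mathbb R/2m\mathbb Z\to\mathbb C$, with $\gamma_t(j)=p_j(t)$. For $s\ne s'$, the loop
$$
t\longmapsto\gamma_t(s)-\gamma_t(s'),\qquad t\in[0,2\pi m],
$$
avoids $0$ by Lemma 4.3. The space of ordered pairs of distinct points on a circle is connected, so all these loops have the same winding number. Call it $q$. In particular, both
$$
e(t)=p_0(t)-p_{-1}(t)\qquad\text{and}\qquad p(t)-p(t+2\pi)=p_0(t)-p_2(t)
$$
have winding number $q$.

**Lemma 4.4.** *The core of $D$ is isotopic to $T(m,q)$.*

*Proof.* As a set, $\mathcal P(t)$ has period $2\pi$, and it contains all the points $p(t+2\pi j)$. Choose a continuous $2\pi$-periodic point $c(t)$ inside $\mathcal P(t)$. Let $f_t$ be the Riemann map from the unit disc onto the interior of $\mathcal P(t)$ with $f_t(0)=c(t)$ and $f_t'(0)>0$. By the theorems of Carathéodory and Radó [Pom92, Ch. 2], the $f_t$ extend to embeddings of the closed disc that depend continuously on $t$.

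The embeddings
$$
z\longmapsto\frac{f_t(rz)-c(t)}r+r\,c(t),\qquad 0<r\le1,
$$
deform $f_t$ to $z\mapsto f_t'(0)z$ as $r\to0$. After rescaling, they move the braid $(t,p(t))$ through closed braids onto the standard torus $|y|=1$. The resulting simple closed curve is isotopic on that torus to $t\mapsto(t,e^{iq't/m})$ for some integer $q'$.

The winding number of $p(t)-p(t+2\pi)$ is unchanged during the deformation. For a braid on the standard torus it equals $q'$. So $q'=q$. ∎

**Lemma 4.5.** *We have $q\equiv m\pm1\pmod{2m}$ and $|q|<2m$.*

*Proof.* Let $\alpha(t)$ be a continuous argument of $e(t)$, and let $\beta(t)\in(-\pi,\pi)$ be the turning angle of $\mathcal P(t)$ at $p_0(t)$. By (P2), the edge following $p_0(t)$ has vector $-e(t+\pi)$. Hence there is an integer $N$, independent of $t$, with
$$
\alpha(t+\pi)+\pi-\alpha(t)=\beta(t)+2\pi N .
$$
The turning angle at $p_j(t)$ is $\beta(t+j\pi)$, and the turning angles of a simple polygon sum to $\pm2\pi$. Summing the identity over $t,t+\pi,\dots,t+(2m-1)\pi$ gives
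$$
2\pi q+2\pi m=\pm2\pi+4\pi mN .
$$
This is the stated congruence. In particular, $q\neq0$.

For the inequality, consider the convex body
$$
M(t)=\widehat K(t)-\widehat K(t+2\pi).
$$
It does not contain $0$, because $\Sigma$ is separated. Its support function in direction $n$ is
$$
g_n(t)=h_n(t)+h_{-n}(t+2\pi),
$$
to which Lemma 4.2 applies.

Let $b(t)$ be the point of $M(t)$ nearest to $0$, and put $n(t)=-b(t)/|b(t)|$. Both $b(t)$ and $p(t)-p(t+2\pi)$ lie in $M(t)$, so $n(t)$ has winding number $q$. Moreover,
$$
g_{n(t)}(t)<0<g_{-n(t)}(t).
$$

Fix a unit vector $n_0$. Since $n(t)$ winds $q$ times, there are times
$$
t_1<t_1'<t_2<t_2'<\dots<t_{|q|}<t_{|q|}'<t_{|q|+1}=t_1+2\pi m
$$
with $n(t_i)=n_0$ and $n(t_i')=-n_0$. Then $g_{n_0}(t_i)<0<g_{n_0}(t_i')$. By Lemma 4.2(c), $t_{i+1}-t_i>\pi$ for each $i$. Adding these inequalities gives $|q|\pi<2\pi m$. ∎

*Proof that (c) implies (a) in Theorem 1.4.* If $m=1$, the torus is unknotted. Otherwise, Lemma 4.5 gives $|q|\in\{m-1,m+1\}$. By Lemma 4.4, the core of $D$ is $T(m,m-1)$ or $T(m+1,m)$, up to mirror image. This determines the knot in (c), since a knotted torus bounds only one solid torus, and both cores of an unknotted torus are trivial. ∎

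## 5. Further Questions

Two quite different hypotheses lead to the same list of knots in Theorem 1.4. We do not know whether either is needed.

**Question 5.1.** Does every saddle torus in $\mathbb S^3$ bound a tube around some $T(k+1,k)$ or its mirror image?

In our examples, the complement of the solid torus contains both coordinate axes. So a weaker form of Question 1.1(a) remains possible.

**Question 5.2.** Is every saddle torus in $\mathbb S^3$ disjoint from some great circle?

By Proposition 2.2, a positive answer would reduce Question 5.1 to closed braids.

**Question 5.3.** Can the unknotted torus $\Sigma_1$ be deformed to a Clifford torus through saddle tori?

## References

[Arn88] V. I. Arnold, *A branched covering of $\mathbb{CP}^2\to S^4$, hyperbolicity and projectivity topology*, Siberian Math. J. 29 (1988), 717–726.

[Gro91] M. Gromov, *Sign and geometric meaning of curvature*, Rend. Sem. Mat. Fis. Milano 61 (1991), 9–123.

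[HL71] W.-Y. Hsiang and H. B. Lawson, *Minimal submanifolds of low cohomogeneity*, J. Differential Geom. 5 (1971), 1–38.

[KN03] A. Khovanskii and D. Novikov, *Convex-concave body in $\mathbb{RP}^3$ contains a line*, Geom. Funct. Anal. 13 (2003), 1082–1118.

[KN06] A. Khovanskii and D. Novikov, *On affine hypersurfaces with everywhere nondegenerate second quadratic form*, Mosc. Math. J. 6 (2006), 135–152.

[Law70a] H. B. Lawson, *Complete minimal surfaces in $S^3$*, Ann. of Math. 92 (1970), 335–374.

[Law70b] H. B. Lawson, *The unknottedness of minimal embeddings*, Invent. Math. 11 (1970), 183–187.

[Pom92] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
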